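\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\title[Hardy--H\'enon equation by a single contraction]{Well-posedness of the Hardy--H\'enon parabolic equation in critical weighted Lebesgue spaces by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short, self-contained proof is given of the theorem of Chikami, Ikeda and Taniguchi on well-posedness of the Hardy--H\'enon parabolic equation in scale-critical weighted Lebesgue spaces. After a time-dependent truncation, the integral equation is a contraction on a whole Banach space, over a time interval of any length. Existence, uniqueness, Lipschitz dependence, the blow-up criterion and the small data theory are all read off from this one fixed point. The weighted heat estimate is obtained in all cases at once from the inequalities of H\"older and Young. The printed statement of the theorem needs four amendments, each of which is justified by a counterexample.
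\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and setting of the problem}
This paper concerns real- or complex-valued solutions of
\begin{equation}\label{HH}
\partial_t u-\Delta u=|x|^{\gamma}|u|^{\alpha-1}u,\qquad u(0)=u_0,
\end{equation}
on $\R^d$, $d\ge1$. The equation is named after Hardy, Fujita or H\'enon according as $\gamma<0$, $\gamma=0$ or $\gamma>0$. We assume throughout that
\begin{equation}\label{c0}
\gamma>-\min\{2,d\},\qquad \alpha>1+\frac{2+\gamma}{d},
\end{equation}
so that $a:=(2+\gamma)/(\alpha-1)$ lies in $(0,d)$. Let $L^q_s$ be the space with norm $\|f\|_{L^q_s}:=\||x|^sf\|_{L^q(\R^d)}$. The scaling
\begin{equation}\label{scale}
u_\lambda(t,x):=\lambda^{a}u(\lambda^2t,\lambda x),\qquad\lambda>0,
\end{equation}
preserves the equation. It preserves the $L^q_s$-norm of the datum exactly when $s$ equals
\[
s_c:=a-\frac dq .
\]

Well-posedness in critical Lebesgue spaces goes back to Weissler \cite{Wei} for $\gamma=0$, and is due to Ben Slimene, Tayachi and Weissler \cite{BTW} for $\gamma<0$. Chikami, Ikeda and Taniguchi \cite{CIT} covered both signs of $\gamma$ by working in $L^q_{s_c}$ and absorbing $|x|^\gamma$ into the weight. The theory has since been extended to weighted Lorentz spaces \cite{CITT1,CITT2} and to Herz spaces \cite{Dri}. The underlying heat estimates have been approached through Muckenhoupt weights \cite{CIT}, Lorentz spaces \cite{CITT1}, sparse domination \cite{Tsu} and dyadic decomposition \cite{Dri}.

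Our purpose is to give a simpler proof of the main theorem of \cite{CIT}. The proof there quotes the heat estimate for interior exponents, treats five endpoint cases separately, and derives three nonlinear estimates. It then uses a different argument for each conclusion. Existence comes from a contraction on a small ball, and uniqueness from a splitting of the nonlinearity followed by continuation in time. The blow-up criterion comes from restarting the equation near the maximal time, and dissipation from a four-term decomposition of the solution.

We use one linear estimate, with no case distinction, and one nonlinear estimate. The main step is to truncate the solution, inside the nonlinearity, at the level $\ep+Lt$ of a scale-invariant norm. Criticality requires smallness only near $t=0$, and an exponential weight in time absorbs the rest. So the truncated equation is a contraction for every slope $L$ and on every bounded interval. On the other hand, every mild solution stays below the level $\ep+Lt$ once $L$ is large. Each assertion of the theorem thus becomes a remark about one Lipschitz solution map, and the equation is never restarted at a positive time.

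The individual devices are known. Time-weighted norms come from \cite{Wei,Kato}. The weighted spaces, and the idea of interpolating between the auxiliary and the critical norm, come from \cite{CIT}. The exponential weight is Bielecki's \cite{Bie}, and truncation in norm is common for stochastic equations (see \cite{dBD}). Decay by a $\limsup$ argument, and self-similarity by uniqueness, are familiar from works such as \cite{Kar,CW}. What we add is their combination into a single contraction at critical scaling, and the short proof of Lemma \ref{l:heat}.

\subsection{Main results}
We write $g_t(x):=(4\pi t)^{-d/2}e^{-|x|^2/4t}$ and $e^{t\Delta}f:=g_t*f$, and set
\[
F(f):=|x|^\gamma|f|^{\alpha-1}f,\qquad
N(u)(t):=\int_0^te^{(t-\tau)\Delta}F(u(\tau))\,d\tau .
\]
Let $X$ be the closure of $C_0^\infty(\R^d)$ in $L^q_{s_c}$. For $q<\infty$ we have $X=L^q_{s_c}$, because $|x|^{qs_c}dx$ is a Radon measure.

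\begin{definition}[Kato norm]
For $s<s_c$ and $T\in(0,\infty]$, let
\[
\|u\|_{\K^s(T)}:=\sup_{0<t\le T}t^{\frac{s_c-s}2}\|u(t)\|_{L^q_s},\qquad
\|u\|_{\K^s}:=\|u\|_{\K^s(\infty)} .
\]
The point $t=T$ is omitted when $u(T)$ is not defined.
\end{definition}

\begin{definition}[Mild solution]
A \emph{mild solution} on $[0,T]$, $T<\infty$, is a function $u\in C([0,T];L^q_{s_c})$ with $\|u\|_{\K^s(T)}<\infty$ such that
\begin{equation}\label{int}
u(t)=e^{t\Delta}u_0+N(u)(t)
\end{equation}
for all $t\in[0,T]$. The supremum of all $T$ for which one exists is denoted by $T_m=T_m(u_0)$. A function $u$ on $(0,\infty)\times\R^d$ is \emph{dissipative} if $\|u(t)\|_{L^q_{s_c}}\to0$ as $t\to\infty$.
\end{definition}

The exponents are subject to
\begin{equation}\label{c1}
\alpha\le q\le\infty,\qquad
\frac{s_c+\gamma}{\alpha}\le s<\min\Big\{s_c,\ \frac{d+\gamma}{\alpha}-\frac dq\Big\},
\end{equation}
and
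\begin{equation}\label{c2}
|x|^s\in L^q_\loc(\R^d).
\end{equation}
We call $(q,s)=(\infty,s_c-2/\alpha)$ the \emph{corner case}.

\begin{thm}[Well-posedness in the critical space]\label{t:main}
Assume \eqref{c0}, \eqref{c1} and \eqref{c2}, and let $u_0,v_0\in X$.
\begin{enumerate}[$(i)$]
\item {\rm(Existence)} For some $T>0$ there is a mild solution $u$ on $[0,T]$ with datum $u_0$ and $\|u\|_{\K^s(T)}\le2\|e^{t\Delta}u_0\|_{\K^s(T)}$. It extends to $[0,T_m)$.

\item {\rm(Uniqueness)} For every $T>0$, two mild solutions on $[0,T]$ with datum $u_0$ coincide.

\item {\rm(Continuous dependence)} If $T<\min\{T_m(u_0),T_m(v_0)\}$, the corresponding solutions satisfy
\begin{equation}\label{lip}
\|u-v\|_{L^\infty(0,T;L^q_{s_c})}+\|u-v\|_{\K^s(T)}\le C\|u_0-v_0\|_{L^q_{s_c}} .
\end{equation}
Given $u_0$ and $T<T_m(u_0)$, all data in some neighborhood of $u_0$ in $X$ have solutions on $[0,T]$, and one constant $C$ serves for all of them.

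\item {\rm(Blow-up criterion)} If $T_m<\infty$, then $\|u\|_{\K^s(T_m)}=\infty$.

\item {\rm(Small data)} Outside the corner case there is $\ep_0>0$, depending only on $d,\gamma,\alpha,q,s$, with the following property. If $\varphi\in\mathcal S'(\R^d)$ and $\|e^{t\Delta}\varphi\|_{\K^s}<\ep_0$, then \eqref{int} with datum $\varphi$ has a solution $u$ on $(0,\infty)$ such that
\[
\|u\|_{\K^s}\le2\|e^{t\Delta}\varphi\|_{\K^s},\qquad u(t)\to\varphi\ \text{ in }\mathcal S'\text{ as }t\to0 .
\]
It is dissipative whenever $e^{t\Delta}\varphi$ is. If $\varphi\in X$, then $u$ is the mild solution, $T_m=\infty$, and $u$ is dissipative.

In the corner case the same holds for data with $\|\varphi\|_{L^\infty_{s_c}}\le A$, where $A$ is arbitrary and $\ep_0$ depends also on $A$. In either case the assumptions are met when $\|\varphi\|_{L^q_{s_c}}$ is small enough.
\end{enumerate}
\end{thm}

\begin{rem}[Relation to the printed statement]\label{r:amend}
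This is \cite[Theorem 1.3]{CIT}, in the numbering of the arXiv version. The interval for $s$ in \eqref{c1} is the one given there, written differently, and the upper bounds on $1/q$ imposed there say exactly that it is nonempty. Assertion $(iii)$ is stronger than the original, where $T$ is small. In four places the printed statement is false if taken literally, as Section \ref{s:ex} shows, and we have amended it.
\begin{enumerate}[(a)]
\item Condition \eqref{c2} is not printed. It follows from \eqref{c1} when $\gamma\ge-2/\alpha$, and whenever it fails, so does $(i)$.
\item The printed form of $(ii)$ asks only for finite Kato norms. Continuity at $t=0$ is also needed, and the proof in \cite{CIT} assumes it.
\item Dissipation is asserted there for all small $\varphi\in\mathcal S'$. Self-similar solutions contradict this.
\item In the corner case the beta integrals of \cite{CIT} diverge. We prove $(i)$--$(iv)$ there in full, but $(v)$ cannot hold for all tempered distributions. We do not decide whether the dependence on $A$ can be removed for $\varphi\in X$.
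\end{enumerate}
The later paper \cite[Theorems 1.3 and 1.5]{CITT2} likewise adds a lower bound as in (a), restricts the claim of dissipation, and excludes the corner case.
\end{rem}

The self-similar solutions of \cite{CIT} come with the proof. The subcritical and supercritical theorems of that paper are not discussed here.

\begin{thm}[Forward self-similar solutions]\label{t:ss}
Assume \eqref{c0}, \eqref{c1} and \eqref{c2}. Let $\varphi=\omega(x)|x|^{-a}$, where $\omega\in L^\infty(\R^d)$ is homogeneous of degree $0$. If $\|\omega\|_{L^\infty}$ is small enough, then Theorem \ref{t:main} $(v)$ applies to $\varphi$, and the solution satisfies $u_\lambda=u$ for all $\lambda>0$.
\end{thm}

Section \ref{s:est} contains the estimates and Section \ref{s:wp} the proofs of both theorems. Section \ref{s:ex} gives the counterexamples, on which the proofs do not depend.

\section{Linear and nonlinear estimates}\label{s:est}

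The letter $C$ stands for constants whose value may vary, and $p'$ is the exponent conjugate to $p$.

\subsection{Linear estimate}

\begin{lem}[Heat estimate]\label{l:heat}
Let $1\le p_1\le p_2\le\infty$ and $r_2\le r_1$. Suppose that $|x|^{-r_1}\in L^{p_1'}_\loc$ and $|x|^{r_2}\in L^{p_2}_\loc$. Then
\[
\|e^{t\Delta}f\|_{L^{p_2}_{r_2}}\le Ct^{-\frac d2(\frac1{p_1}-\frac1{p_2})-\frac{r_1-r_2}2}\|f\|_{L^{p_1}_{r_1}},\qquad t>0,
\]
and $t\mapsto e^{t\Delta}$ is continuous on $(0,\infty)$ in the corresponding operator norm.
\end{lem}

\begin{proof}
By scaling we may take $t=1$. Write $|x|=m(x)M(x)$, where $m(x):=\min\{|x|,1\}$ and $M(x):=\max\{|x|,1\}$. We have $M\ge1$ and Peetre's inequality $M(x)\le(1+|x-y|)M(y)$. Hence
\[
M(x)^{r_2}M(y)^{-r_1}\le\big(M(x)/M(y)\big)^{r_2}\le(1+|x-y|)^{|r_2|}.
\]
With $h(z):=(1+|z|)^{|r_2|}g_1(z)$, this gives
\[
|x|^{r_2}|e^{\Delta}f|\le m^{r_2}\cdot\Big(h*\big(m^{-r_1}\cdot|x|^{r_1}|f|\big)\Big).
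\]
Now $m^{-r_1}\in L^{p_1'}+L^\infty$, $h\in L^1\cap L^\infty$ and $m^{r_2}\in L^{p_2}+L^\infty$. By the inequalities of H\"older and Young, the three operations on the right are bounded maps
\[
L^{p_1}\longrightarrow L^1+L^{p_1}\longrightarrow L^{p_2}\cap L^\infty\longrightarrow L^{p_2}.
\]
This proves the estimate. Since $|\partial_tg_t|\le Ct^{-1}g_{2t}$, we have $|g_{t'}-g_t|\le Ct^{-1}|t'-t|\,g_{3t}$ for $|t'-t|\le t/2$. Continuity follows from the estimate for $e^{3t\Delta}|f|$.
\end{proof}

In the rest of this section and in Section \ref{s:wp} we assume \eqref{c1} and \eqref{c2}. Put $\beta:=(s_c-s)/2>0$. For $0\le c\le\beta$, let
\[
Y_c:=L^q_{s_c-2c},\qquad [u]_c(t):=t^c\|u(t)\|_{Y_c},\qquad
\|u\|_{c,T}:=\sup_{0<t\le T}[u]_c(t).
\]
Thus $c=0$ gives the critical norm and $c=\beta$ the Kato norm. Let $E_c(T)$ be the Banach space of continuous maps $u:(0,T]\to Y_c$ with $\|u\|_{c,T}<\infty$, where $(0,\infty]$ means $(0,\infty)$. For $0<\rho<1$, H\"older's inequality gives
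\begin{equation}\label{holder}
\|f\|_{Y_{\rho\beta}}\le\|f\|_{Y_\beta}^{\rho}\|f\|_{Y_0}^{1-\rho},
\qquad\text{so}\qquad
[u]_{\rho\beta}\le[u]_\beta^{\rho}\,[u]_0^{1-\rho}.
\end{equation}
By \eqref{c2}, Lemma \ref{l:heat} applies with $p_1=p_2=q$ whenever $s\le r_2\le r_1<d-d/q$. Note that $s_c<d-d/q$, because $a<d$.

\begin{lem}[Free evolution]\label{l:free}
Let $u_0\in Y_0$, $U(t):=e^{t\Delta}u_0$ and $0\le c\le\beta$.
\begin{enumerate}[$(1)$]
\item We have $U\in E_c(\infty)$ and $\|U\|_{c,\infty}\le C\|u_0\|_{Y_0}$.
\item If $u_0\in X$, then $U$ is dissipative. Moreover, as $t\to0$, we have $U(t)\to u_0$ in $Y_0$ and, for $c>0$, $[U]_c(t)\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is a case of Lemma \ref{l:heat}. By (1), it is enough to prove (2) for $u_0\in C_0^\infty$. Then $u_0$ and $\Delta u_0$ lie in $L^q_r$ for all $r\ge s$. Using $U(t)-u_0=\int_0^te^{\tau\Delta}\Delta u_0\,d\tau$ and Lemma \ref{l:heat}, we obtain for small $\delta>0$
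\begin{gather*}
\|U(t)\|_{Y_0}\le Ct^{-\delta}\|u_0\|_{L^q_{s_c+2\delta}},\qquad
\|U(t)-u_0\|_{Y_0}\le Ct\|\Delta u_0\|_{Y_0},\\
[U]_c(t)\le Ct^c\|u_0\|_{Y_c}.\qedhere
\end{gather*}
\end{proof}

\subsection{Nonlinear estimate}
The map $F$ sends $Y_b$ into $L^{q/\alpha}_{\sigma(b)}$, where
\begin{equation}\label{sigma}
\sigma(b):=\alpha(s_c-2b)-\gamma=s_c+2-\frac{d(\alpha-1)}q-2\alpha b .
\end{equation}
We call $b\in(0,\beta]$ \emph{admissible} if
\[
\beta<\alpha b<1\qquad\text{and}\qquad\sigma(b)<d(1-\alpha/q).
\]
Condition \eqref{c1} gives $s_c\le\sigma(\beta)<d(1-\alpha/q)$. By \eqref{sigma}, the first inequality implies $\alpha\beta\le1$, with equality only in the corner case. Hence \emph{every $b<\beta$ close enough to $\beta$ is admissible, and so is $b=\beta$ outside the corner case.}

\begin{lem}[Duhamel estimate]\label{l:duh}
Let $b$ be admissible, $c\in\{0,b,\beta\}$ and $T\in(0,\infty]$. Then $N$ maps $E_b(T)$ into $E_c(T)$, and
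\begin{equation}\label{duh}
[N(u)-N(v)]_c(t)\le\int_0^1k(\theta)\,\Big(\max\{[u]_b,[v]_b\}^{\alpha-1}\,[u-v]_b\Big)(\theta t)\,d\theta,
\end{equation}
where $k(\theta):=C\theta^{-\alpha b}(1-\theta)^{\alpha b-\beta-1}$ is integrable on $(0,1)$ and independent of $T$. Moreover, $N(u)(t)\to0$ in $\mathcal S'$ as $t\to0$.
\end{lem}

\begin{proof}
Let $Z:=L^{q/\alpha}_{\sigma(b)}$. From the bound $|F(f)-F(g)|\le\alpha|x|^\gamma(|f|+|g|)^{\alpha-1}|f-g|$ and H\"older's inequality,
\[
\|F(f)-F(g)\|_Z\le C\max\{\|f\|_{Y_b},\|g\|_{Y_b}\}^{\alpha-1}\|f-g\|_{Y_b}.
\]
Since $s\le s_c-2c\le s_c\le\sigma(b)<d(1-\alpha/q)$, Lemma \ref{l:heat} and \eqref{sigma} give
\[
\|e^{t\Delta}f\|_{Y_c}\le Ct^{\alpha b-c-1}\|f\|_Z .
\]
Insert both bounds into
\[
N(u)(t)=t\int_0^1e^{(1-\theta)t\Delta}F(u(\theta t))\,d\theta .
\]
The powers of $t$ cancel, and $(1-\theta)^{-c}\le(1-\theta)^{-\beta}$. This yields \eqref{duh}. The same bounds apply to $|F(u)|$, so the integral converges absolutely, both in $Y_c$ and for almost every $x$. For each $\theta\in(0,1)$ the integrand is continuous in $t$ with values in $Y_c$. Hence so is $N(u)$, by dominated convergence.

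Finally, Lemma \ref{l:heat} shows that $e^{t\Delta}$ is uniformly bounded on $Z$, so $\|N(u)(t)\|_Z\le Ct^{1-\alpha b}\|u\|_{b,T}^\alpha\to0$. The space $Z$ embeds in $\mathcal S'$ by H\"older's inequality.
\end{proof}

Put $K:=\int_0^1k(\theta)\,d\theta$. Taking $v=0$ in \eqref{duh} and using dominated convergence, we get
\begin{equation}\label{cons}
\|N(u)\|_{c,T}\le K\|u\|_{b,T}^\alpha,\qquad\text{and}\qquad
[u]_b(t)\to0\ \Longrightarrow\ [N(u)]_c(t)\to0,
\end{equation}
where either $t\to0$ on both sides or, if $T=\infty$, $t\to\infty$ on both sides.

\section{Local well-posedness and self-similar solutions}\label{s:wp}

\subsection{The truncated equation}
Let $b$ be admissible, and define $\ep>0$ by $8K\ep^{\alpha-1}=1$. For $L\ge0$ set
\[
R(t):=\ep+Lt,\qquad
(Pu)(t):=\frac{R(t)}{\max\{R(t),[u]_b(t)\}}\,u(t).
\]
Then $P$ maps $E_b(T)$ into itself, $Pu=u$ wherever $[u]_b\le R$, and
\begin{equation}\label{P}
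[Pu]_b=\min\{[u]_b,R\},\qquad[Pu-Pv]_b\le2[u-v]_b .
\end{equation}
To check the inequality, fix $t$ and suppose $[v]_b\le[u]_b$. Then $Pu=\xi u$ and $Pv=\eta v$, with $\xi\le\eta\le1$ and $\eta[v]_b\le\xi[u]_b$. Hence
\[
[\xi u-\eta v]_b\le\xi[u-v]_b+(\eta-\xi)[v]_b\le\xi[u-v]_b+\xi([u]_b-[v]_b)\le2[u-v]_b .
\]

\begin{lem}[The contraction]\label{l:fix}
Let $T<\infty$, or let $T=\infty$ and $L=0$. For every $U\in E_b(T)$, the equation
\begin{equation}\label{trunc}
u=U+N(Pu)
\end{equation}
has exactly one solution $u=:S_LU$ in $E_b(T)$.
\begin{enumerate}[$(1)$]
\item The map $S_L$ is Lipschitz on $E_b(T)$, with constant $2$ if $L=0$.
\item If $[U]_b(t)\to0$ as $t\to0$, then so does $[u]_b(t)$. When $T=\infty$, the same is true as $t\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Give $E_b(T)$ the equivalent norm $\sup_te^{-\mu t}[u]_b(t)$, where $\mu\ge0$, and $\mu=0$ if $L=0$. By \eqref{duh} and \eqref{P}, the map $u\mapsto N(Pu)$ has Lipschitz constant at most
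\[
2\int_0^1k(\theta)\sup_{0<t\le T}\Big(R(t)^{\alpha-1}e^{-\mu(1-\theta)t}\Big)\,d\theta .
\]
For $L=0$ this is $2K\ep^{\alpha-1}=1/4$. For $L>0$, the supremum is at most $R(T)^{\alpha-1}$ and tends to $\ep^{\alpha-1}$ as $\mu\to\infty$, for each $\theta<1$. By dominated convergence, the constant is at most $1/2$ when $\mu$ is large. Banach's theorem gives the unique solution, and shows that $S_L$ has Lipschitz constant at most $2$ in the weighted norm. This proves (1).

By \eqref{duh} and \eqref{P} again,
\[
[u]_b(t)\le[U]_b(t)+R(t)^{\alpha-1}\int_0^1k(\theta)[u]_b(\theta t)\,d\theta .
\]
In either limit in (2) we have $R(t)\to\ep$. By Fatou's lemma, the finite number $\ell:=\limsup[u]_b(t)$ satisfies $\ell\le\ell/8$. So $\ell=0$.
\end{proof}

By uniqueness, $S_L$ commutes with restriction to shorter intervals. Since $S_00=0$, part (1) also shows that, for every $T\le\infty$,
\begin{equation}\label{small}
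\|U\|_{b,T}\le\frac\ep2\quad\Longrightarrow\quad
\|S_0U\|_{b,T}\le2\|U\|_{b,T}\ \text{ and }\ S_0U=U+N(S_0U).
\end{equation}

The next lemma identifies the mild solutions with the fixed points that are not affected by the truncation.

\begin{lem}\label{l:id}
Let $u_0\in X$, $U:=e^{t\Delta}u_0$ and $T<\infty$.
\begin{enumerate}[$(1)$]
\item If $u=S_LU$ satisfies $[u]_b\le R$ on $(0,T]$, then $u$, extended by $u(0)=u_0$, is a mild solution on $[0,T]$.
\item Let $b<\beta$, and let $u$ be a mild solution on $[0,T]$ with datum $u_0$. Then $u\in E_b(T)$ and $[u]_b(t)\to0$ as $t\to0$. For all large $L$ we have $[u]_b\le R-\ep/2$ and $u=S_LU$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Here $u=U+N(u)$, so $u\in E_0(T)\cap E_\beta(T)$ by Lemmas \ref{l:free} and \ref{l:duh}. As $t\to0$, Lemmas \ref{l:free} and \ref{l:fix} give $[u]_b(t)\to0$. Then $\|N(u)(t)\|_{Y_0}\to0$ by \eqref{cons}, and so $u(t)\to u_0$ in $Y_0$.

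(2) The function $w:=u-U$ lies in $C([0,T];Y_0)$, vanishes at $t=0$, and has $\|w\|_{\beta,T}<\infty$. Apply \eqref{holder} with $\rho=b/\beta$ to $w(t)-w(t')$ and to $w(t)$. This shows that $w\in E_b(T)$ and $[w]_b(t)\to0$ as $t\to0$. By Lemma \ref{l:free} the same holds for $u$. Since $[u]_b$ is bounded and tends to $0$ at $0$, it lies below $\ep/2+Lt$ for all large $L$. Then $Pu=u$, so $u$ solves \eqref{trunc}.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Fix $\rho<1$ so close to $1$ that $b:=\rho\beta$ is admissible and $\alpha(1-\rho)<1$. Admissibility gives $\alpha\rho>1$. We write $U:=e^{t\Delta}u_0$ and $V:=e^{t\Delta}v_0$.

\subsubsection{Proof of $(ii)$}
By Lemma \ref{l:id} (2), both solutions equal $S_LU$ when $L$ is large. (If their Kato norms are only assumed finite for each $T'<T$, as in \cite{CIT}, apply this on $[0,T']$ and use continuity at $T$.)

\subsubsection{Proof of $(i)$}
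Let $\|u_0\|_{Y_0}\le A$ and put $\delta:=\|U\|_{\beta,T}$. By \eqref{holder} and Lemma \ref{l:free}, $\|U\|_{b,T}\le C_A\delta^\rho$. If $\delta$ is small enough in terms of $A$, then \eqref{small} applies to $u:=S_0U$. By \eqref{cons} and $\alpha\rho>1$, it also follows for small $\delta$ that
\begin{equation}\label{two}
\|u\|_{\beta,T}\le\delta+K(2C_A\delta^\rho)^\alpha\le2\delta .
\end{equation}
Since $u_0\in X$, we have $\delta\to0$ as $T\to0$. For small $T$, then, $u$ satisfies the required bound, and it is a mild solution by Lemma \ref{l:id} (1). By $(ii)$, all mild solutions with datum $u_0$ are restrictions of a single one on $[0,T_m)$.

\subsubsection{Proof of $(iii)$}
Choose $L$ as in Lemma \ref{l:id} (2) for both solutions. Then
\[
\|u-v\|_{b,T}=\|S_LU-S_LV\|_{b,T}\le C\|u_0-v_0\|_{Y_0}.
\]
For $c=0$ and $c=\beta$, Lemma \ref{l:free} and \eqref{duh} give
\[
\|u-v\|_{c,T}\le C\|u_0-v_0\|_{Y_0}+KR(T)^{\alpha-1}\|u-v\|_{b,T}.
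\]
This proves \eqref{lip}, with a constant that depends on the solutions only through $L$ and $T$.

Now choose $L$ for $u$ alone. If $v_0$ is close enough to $u_0$, then $\|S_LV-u\|_{b,T}\le\ep/2$. Hence $[S_LV]_b\le R$, and $S_LV$ is a mild solution on $[0,T]$. So one $L$ serves for a whole neighborhood of $u_0$.

\subsubsection{Proof of $(iv)$}
Suppose that $T_m$ and $B:=\|u\|_{\K^s(T_m)}$ are both finite. For $T<T_m$, \eqref{cons} and \eqref{holder} give
\[
\|u\|_{0,T}\le C\|u_0\|_{Y_0}+KB^{\alpha\rho}\|u\|_{0,T}^{\alpha(1-\rho)} .
\]
Since $\alpha(1-\rho)<1$, the function $[u]_0$ is bounded on $(0,T_m)$. By \eqref{holder}, so is $[u]_b$. As $[u]_b(t)\to0$ at $0$, we can choose $L$ with $[u]_b\le R-\ep/2$ on all of $(0,T_m)$.

Let $w:=S_LU$ on $(0,T_m+1]$. By uniqueness for \eqref{trunc}, $w=u$ on $(0,T_m)$. Since $[w]_b$ is continuous, $[w]_b\le R$ on $(0,T]$ for some $T>T_m$. By Lemma \ref{l:id} (1), $w$ is a mild solution on $[0,T]$. This contradicts the definition of $T_m$.

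\subsubsection{Proof of $(v)$}
Let $U:=e^{t\Delta}\varphi$, $T=\infty$ and $u:=S_0U$, with $b$ chosen as follows.

Outside the corner case, take $b=\beta$ and $\ep_0:=\ep/2$. The identity $U(t)=e^{(t-t')\Delta}U(t')$ and Lemma \ref{l:heat} show that $U\in E_\beta(\infty)$. Then \eqref{small} shows that $u$ solves \eqref{int} and obeys the stated bound. In the corner case, keep $b=\rho\beta$. The argument leading to \eqref{two} used only $\|u_0\|_{Y_0}\le A$ and the smallness of $\delta$, so it gives the same conclusions with $\ep_0=\ep_0(A)$.

In both cases $u(t)\to\varphi$ in $\mathcal S'$, by Lemma \ref{l:duh}. If $U$ is dissipative, then Lemma \ref{l:free} (1) gives $[U]_b(t)\le C\|U(t/2)\|_{Y_0}\to0$ as $t\to\infty$. So $[u]_b(t)\to0$ by Lemma \ref{l:fix} (2), and $\|N(u)(t)\|_{Y_0}\to0$ by \eqref{cons}. Hence $u$ is dissipative.

If $\varphi\in X$, then $U$ is dissipative by Lemma \ref{l:free} (2), and $u$ is a mild solution on every $[0,T]$ by Lemma \ref{l:id} (1). The last claim of $(v)$ follows from Lemma \ref{l:free} (1), with $A=1$ in the corner case. \qed

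\subsection{Proof of Theorem \ref{t:ss}}
For small $\delta>0$, the part of $\varphi$ in $\{|x|<1\}$ lies in $L^q_{s_c+\delta}$ and the rest lies in $L^q_s$. Both norms are at most $C\|\omega\|_{L^\infty}$. The function $U:=e^{t\Delta}\varphi$ is invariant under \eqref{scale}, so Lemma \ref{l:heat} gives
\[
\|U\|_{\K^s}=\|U(1)\|_{L^q_s}\le C\|\omega\|_{L^\infty}.
\]
In the corner case we also have $\|\varphi\|_{L^\infty_{s_c}}=\|\omega\|_{L^\infty}$. So $(v)$ applies when $\omega$ is small, and $u=S_0U$. Since $[u_\lambda]_b(t)=[u]_b(\lambda^2t)$, the scaling commutes with $P$ for $L=0$. It also commutes with $N$. Thus $u_\lambda$ solves \eqref{trunc}, and $u_\lambda=u$ by uniqueness. \qed

\section{Counterexamples to the unamended statement}\label{s:ex}

The four examples correspond to (a)--(d) of Remark \ref{r:amend}.

\subsection{Nonexistence without \eqref{c2}}
Suppose that \eqref{c1} holds and \eqref{c2} fails, so that $s\le-d/q$. An example is $d=\alpha=3$, $\gamma=-1$, $q=\infty$, $s=-1/8$. Let $u$ be a mild solution with datum $0\le u_0\in C_0^\infty$, $u_0\not\equiv0$.

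Since $a>0$ and $d+\gamma>0$, some $s'>-d/q$ satisfies \eqref{c1}. By H\"older's inequality, $u$ is also a mild solution for the exponent $s'$. By Lemma \ref{l:id} (2), it is the limit of the iterates of $w\mapsto e^{t\Delta}u_0+N(Pw)$ starting from $0$. Hence $u(t)\ge e^{t\Delta}u_0$. The right side is continuous and positive, so $u(t)\notin L^q_s$ for $t>0$. This is a contradiction.

\subsection{Nonuniqueness without continuity}
Let $\gamma=0$, $d\ge3$ and $1+\frac2d<\alpha<\frac{d+2}{d-2}$. Haraux and Weissler \cite{HW} proved that there is a positive $W\in C^2(\R^d)$, decaying faster than every power of $|x|$, such that
\[
u(t,x):=t^{-\frac1{\alpha-1}}W(x/\sqrt t)
\]
solves the differential equation in \eqref{HH} for $t>0$. By scaling, $\|u\|_{\K^s}=\|W\|_{L^q_s}<\infty$ and $\|u(t_0)\|_{L^1}=Ct_0^{(d-a)/2}$. Letting $t_0\to0$ in Duhamel's formula from time $t_0$, we get $u=N(u)$. Thus $u$ and $0$ both solve \eqref{int} with datum $0$, and both have finite Kato norm.

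\subsection{Failure of dissipation}
For $\omega\not\equiv0$, the solution in Theorem \ref{t:ss} is nonzero, since it tends to $\varphi$. By self-similarity, $\|u(t)\|_{L^q_{s_c}}\in(0,\infty]$ does not depend on $t$.

\subsection{Nonexistence in the corner case}
Related ill-posedness results for $\gamma=0$, in Besov spaces of the same borderline regularity, appear in \cite{BC,COW}. Take $d=\alpha=2$, $\gamma=-1$, $q=\infty$ and $s=0$, so that $s_c=1$. For $\delta>0$ let
\[
\varphi:=\delta\sum_{j\ge1}2^j\cos(2^jx_1)\in\mathcal S',\qquad
U(t):=e^{t\Delta}\varphi=\delta\sum_{j\ge1}2^je^{-4^jt}\cos(2^jx_1).
\]
Then $|U|\le C\delta t^{-1/2}$, so $\|U\|_{\K^s}$ is as small as we wish. By orthogonality, $U\notin L^2((0,T)\times Q)$ for any $T>0$, where $Q:=[1,1+2\pi]^2$.

Suppose that $u=U+N(u)$ and $|u|\le Ct^{-1/2}$. Absolute convergence of the Duhamel integral at a single point with time $t_1$ gives
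\[
\int_0^{t_1/2}\!\!\int_{\R^2}e^{-|y|^2/t_1}\,|y|^{-1}|u(\tau,y)|^2\,dy\,d\tau<\infty .
\]
Put $T:=t_1/16$. Then $u\in L^2((0,T)\times Q)$. For $0<h\le T$ we have $g_h(z)\le2g_{2h}(z)e^{-|z|^2/8T}$, and so $\int_Qg_h(x-y)\,dx\le Ce^{-|y|^2/t_1}$. Therefore $N(u)(t)$ is bounded in $L^1(Q)$ for $t\le T$. Since $|N(u)|=|u-U|\le Ct^{-1/2}$, it follows that $\|N(u)(t)\|_{L^2(Q)}^2\le Ct^{-1/2}$. Hence $U=u-N(u)\in L^2((0,T)\times Q)$, a contradiction.

\end{document}
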